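\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{mainthm}{Theorem}
\newtheorem{maincor}{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\del}{\partial}
\newcommand{\dbar}{\bar\partial}
\newcommand{\dd}{i\partial\bar\partial}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\avg}{\operatorname{avg}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bB}{\mathbf B}
\newcommand{\tw}{\tilde\omega}

\title{K\"ahler--Einstein edge metrics with cone angle\\ greater than $2\pi$ in every dimension}
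\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jeffres, Mazzeo and Rubinstein proved the existence and polyhomogeneity of K\"ahler--Einstein edge metrics along a smooth divisor for cone angles $2\pi\beta\le 2\pi$. We extend both results to $1<\beta<\beta_n$, where $\beta_n>1$ depends only on the dimension $n$, and not on the manifold, the divisor, the K\"ahler class or the Einstein constant. The regularity theorem is local, and the expansion has no logarithmic terms. As an application, every K\"ahler class on a canonically polarized manifold contains a Ricci flat edge metric.
\end{abstract}

\section{Introduction}

Let $D$ be a smooth divisor in a compact K\"ahler manifold $M$ of dimension $n\ge2$. In holomorphic coordinates $x=(z,w)\in\CC\times\CC^{n-1}$ with $D=\{z=0\}$, the flat model of an edge of angle $2\pi\beta$ is
\[
g_\beta=|z|^{2\beta-2}|dz|^2+|dw|^2 .
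\]
We look for metrics with this type of singularity which solve
\begin{equation}\label{KE}
\Ric\omega=\mu\omega+2\pi(1-\beta)[D].
\end{equation}

For $\beta\le1$ this problem, posed by Tian \cite{Ti}, is well understood. Following Donaldson's linear estimates \cite{Do}, Jeffres, Mazzeo and Rubinstein \cite{JMR} proved existence for $\mu\le0$, and for $\mu>0$ when the twisted K-energy is proper. They also showed that solutions have a complete asymptotic expansion along $D$. The range $\beta\le\frac12$ was treated independently in \cite{Br,CGP}. Guenancia and P\u aun \cite{GP} obtained existence for divisors with normal crossings, and Yin and Zheng \cite{YZ} refined the expansion.

On Riemann surfaces, angles larger than $2\pi$ are classical \cite{Tr}. In higher dimensions they lead to a Monge--Amp\`ere equation whose right hand side vanishes on $D$. For $\mu\le0$, Yau \cite{Ya} already found a solution which has bounded Laplacian and is smooth off $D$; see \cite{Pa,BBEGZ} for extensions. In terms of a smooth metric $\omega_0$ this gives
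\[
C^{-1}|z|^{2\beta-2}\omega_0\le\omega\le C\omega_0 .
\]
To our knowledge these are the best general bounds in the literature. They do not say in which directions, or even in how many, the metric degenerates.

Two things change when $\beta>1$. First, the Ricci current has negative mass on $D$, so the Chern--Lu argument of \cite{JMR} is not available. Second, the quasi-isometry class of $g_\beta$ is not preserved by the substitution $w\mapsto w+\sigma z$. The normal direction to $D$ is therefore one of the unknowns, and it need not vary holomorphically. For $0<\beta<2$ we say that a K\"ahler metric $g$ on $M\setminus D$ is an \emph{edge metric of angle $2\pi\beta$} if, near each point of $D$,
\begin{equation}\label{edge}
g=\big(1+O(|z|^\gamma)\big)\Big(c\,|z|^{2\beta-2}|dz|^2+\sum H_{j\bar k}\,(dw_j+\sigma_jdz)\,\overline{(dw_k+\sigma_kdz)}\Big)
\end{equation}
as quadratic forms. Here $\gamma>0$, and $c>0$, $(H_{j\bar k})>0$ and $\sigma_j$ are smooth functions of $w$. This condition does not depend on the coordinates. In the real coordinates $r=\sqrt c\,|z|^\beta/\beta$, $\theta=\arg z$, $y=w+\sigma(w)z$, it says that $g$ is asymptotic to $dr^2+\beta^2r^2d\theta^2+H(y)$. If $\beta<1$, the terms containing $\sigma$ can be absorbed in the error, which gives the usual notion.

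The main difficulty is to obtain a range of angles which is independent of the data. There is then no nearby smooth solution to perturb from, and the constant $C$ above may be arbitrarily large. We show that a solution is nevertheless almost Euclidean on some small ellipsoid around each point of $D$. To do so we run the Ricci continuity method of \cite{Ru,JMR} (see also \cite{LT}), taking the unknown singular metric itself as the reference metric. At each scale this produces a smooth metric with Ricci curvature bounded below. A barrier argument shows that at most scales these metrics approximate the solution and have nested balls. An argument of Evans--Krylov type then finds the ellipsoid.

The barriers are built from quasi-plurisubharmonic peak functions. Unlike in the peak section constructions of \cite{DS,LS}, we have no lower volume bound. We use instead the $L^p$ extremal problem behind the Narasimhan--Simha metric (cf.\ \cite{BP}), and show that its extremal measure satisfies a Poincar\'e inequality. For Coulomb gases, Poincar\'e inequalities have likewise been deduced from H\"ormander's estimate by controlling the holomorphic projection \cite{Ch,BoL}. The passage from one almost Euclidean scale to \eqref{edge} is an improvement of flatness in the manner of Caffarelli and Savin \cite{Sa}; compare \cite{CX} for densities close to a constant.

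We now state the results.

\begin{mainthm}[Asymptotic expansion of solutions]\label{T1}
For each $n\ge2$ there is $\beta_n>1$ with the following property. Let $1<\beta<\beta_n$ and $\mu\in\RR$. Let $f$ be smooth, and $u$ plurisubharmonic with bounded Laplacian, on an open subset of $\CC^n$, and suppose that
\begin{equation}\label{MA}
\det(u_{j\bar k})=|z|^{2\beta-2}e^{f-\mu u}.
\end{equation}
Then near every point of $\{z=0\}$ the form $\dd u$ is an edge metric of angle $2\pi\beta$, and
\[
u=\Phi(z,w,|z|^{2\beta})\qquad\text{for a $C^\infty$ function $\Phi$.}
\]
\end{mainthm}

\begin{mainthm}[K\"ahler--Einstein edge metrics]\label{T2}
Let $(M,\omega_0)$ be a compact K\"ahler manifold of dimension $n$ and $D\subset M$ a smooth divisor. Let $1<\beta<\beta_n$ and $\mu\in\RR$ satisfy $\mu[\omega_0]+2\pi(1-\beta)c_1(L_D)=2\pi c_1(M)$. Then every weak solution $\omega_0+\dd\varphi$ of \eqref{KE} with $\varphi$ bounded is an edge metric of angle $2\pi\beta$ along all of $D$, and
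\[
\varphi\sim\sum_{p,q,m\ge0}a_{pqm}(w)\,z^p\bar z^q|z|^{2\beta m},\qquad a_{pqm}\in C^\infty .
\]
Such a metric exists and is unique in $[\omega_0]$ if $\mu\le0$. It exists if $\mu>0$ and the twisted K-energy is proper.
\end{mainthm}

Together with \cite[Theorem 2]{JMR}, this covers all $\beta\in(0,\beta_n)$. Some upper bound on $\beta$ is necessary, since both theorems fail at $\beta=2$ (Remark \ref{two}). We do not determine the optimal value of $\beta_n$, and the value given by the proof is very close to $1$.

The uniformity of $\beta_n$ matters when the degree of $D$ is comparable to $1/(\beta-1)$, as in the following case.

\begin{maincor}\label{C1}
Let $M$ be a compact K\"ahler manifold and $D\in|mK_M|$ a smooth divisor, with $m>1/(\beta_n-1)$. Then every K\"ahler class contains a Ricci flat edge metric of angle $2\pi(1+\frac1m)$ along $D$. Such divisors exist whenever $K_M$ is ample.
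\end{maincor}

\section{Preliminaries}

\subsection{Notation}
Throughout, $a=\beta-1\in(0,\frac1{20}]$. A \emph{solution} is a plurisubharmonic (psh) function with bounded Laplacian satisfying \eqref{MA}. It is $C^{1,\gamma}$ for all $\gamma<1$. It is smooth off $D=\{z=0\}$, by the Evans--Krylov theorem in the form of \cite{Wa}. We write $\Delta_\alpha=\tr_\alpha\dd$ and $\Delta_w=\sum\del_{w_j}\del_{\bar w_j}$. Lebesgue measure is $d\lambda$, and $B_R=\{|x|<R\}$. Unless stated otherwise, constants $C$ depend only on $n$.

The model potential, its Laplacian and its balls are
\[
U=\beta^{-2}|z|^{2\beta}+|w|^2,\qquad \Delta_U=|z|^{-2a}\del_z\del_{\bar z}+\Delta_w,\qquad \bB_R=\{U<R^2\}.
\]
Off $D$, the functions $(z^\beta/\beta,w)$ are flat local holomorphic coordinates. In them, \eqref{MA} reads $\log\det(u_{j\bar k})=f-\mu u$. We also use the real coordinates $(\zeta,w)$ with $\zeta=|z|^az/\beta$. In these, $\bB_R$ is a Euclidean ball, and $\Delta_U$ is a divergence form operator with coefficients independent of $w$. It is uniformly elliptic, uniformly in $a$.

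\subsection{Ricci curvature bounded below}
Let $\alpha$ be a smooth K\"ahler metric on a compact $n$-dimensional manifold, with $\Ric\alpha\ge-\alpha$. Let $V(x,r)$ be the volume of $B(x,r)$. We use the following standard facts \cite{SC,CY}, for $r\le 20$ and $\tau\ge0$.
\begin{itemize}
\item[(V)] $V(x,r)\le C(r/s)^{2n}V(x,s)$ for $s\le r$, and $V(x,R)\le Ce^{C_VR}V(x,1)$ for all $R$.
\item[(H)] If $v\ge0$ and $\Delta_\alpha v\le\tau$ on $B(x,2r)$, then $\avg_{B(x,r)}v\le C_H(\inf_{B(x,r)}v+\tau r^2)$.
\item[(M)] If $v\ge0$ and $\Delta_\alpha v\ge-Av-\tau$ on $B(x,r)$, then $v(x)\le C(n,A)(\avg_{B(x,r)}v+\tau r^2)$.
\item[(G)] If $v$ is harmonic on $B(x,1)$, then $\sup_{B(x,1/2)}|dv|\le C\sup_{B(x,1)}|v|$.
\end{itemize}
Here $C_V$ and $C_H\ge1$ depend only on $n$.

\subsection{Small perturbations}
\begin{lem}\label{savin}
Let $u$ be smooth and psh on $\bar B_1$, with $\log\det(u_{j\bar k})=f-\mu u$. If
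$\eps=\|u-|x|^2\|_{C^0}+\|f\|_{C^3}+|\mu|$ is less than a dimensional constant, then $\|u-|x|^2\|_{C^3(B_{1/2})}\le C\eps$.
\end{lem}
\begin{proof}
The implicit function theorem gives a solution $u_1$ of the same equation with $\|u_1-|x|^2\|_{C^{4,1/2}}\le C\eps$. The difference $v=u-u_1$ solves an elliptic equation $\mathcal F(D^2v,v,x)=0$, where $\mathcal F(0,0,x)=0$ and $\mathcal F$ is $C^2$ and uniformly elliptic near $(0,0,x)$. Savin's theorem \cite[Theorem 1.1]{Sa} states that a solution of such an equation with small $C^0$ norm has small interior $C^{2,1/2}$ norm. Thus $u-|x|^2$ solves a linear equation with H\"older coefficients and right hand side $f-\mu u$. Schauder estimates for it and for its derivatives finish the proof.
\end{proof}

\section{Linear analysis}

\subsection{The model Laplacian}
\begin{lem}\label{disc}
Let $s>1$ be a noninteger. Let $R$ be bounded on a disc in $\CC$ centered at $0$, with $R_{z\bar z}=O(|z|^{s-2})$ off the origin. Then on a smaller disc, $R$ is the sum of a harmonic polynomial of degree less than $s$ and a function $R'$ with $|R'|+|z||\nabla R'|=O(|z|^s)$. The decomposition and the bounds are linear in $R$.
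\end{lem}
\begin{proof}
Integrate $\frac2\pi R_{z\bar z}(\xi)$ against the kernel $\log|z-\xi|$ minus its Taylor polynomial of degree $\lfloor s\rfloor$ at $z=0$. Splitting the integral at $|\xi|=2|z|$ shows that the result satisfies the bounds required of $R'$. It differs from $R$ by a bounded harmonic function, which we expand at $0$.
\end{proof}

By linearity, the lemma may be differentiated with respect to parameters.

\begin{lem}\label{harm}
Let $v$ be a weak solution of $\Delta_Uv=0$ in $\bB_{3/4}$ with $|v|\le1$. Then $|\del_w^mv|+|\nabla_z\del_w^mv|\le C_m$ on $\bB_{2/3}$ for all $m$, and there
\[
v=h+b(w)+2\re\Big(z\sum\sigma_j\bar w_j\Big)-(\tr b)\beta^{-2}|z|^{2\beta}+O(|x|^{2.9}).
\]
Here $h$ is a pluriharmonic quadratic polynomial and $b$ is a Hermitian form. All coefficients and constants are bounded independently of $a$.
\end{lem}
\begin{proof}
Difference quotients in $w$ solve the same equation. The Caccioppoli and Moser estimates therefore bound every $\del_w^mv$ in the interior. Then $(\del^m_wv)_{z\bar z}=-|z|^{2a}\Delta_w\del_w^mv$ is bounded, and hence so is $\nabla_z\del_w^mv$. Put $v_0=v(0,\cdot)$. The function $R=v+\beta^{-2}|z|^{2\beta}\Delta_wv_0$ satisfies $R_{z\bar z}=O(|z|)$, together with its $w$-derivatives. Lemma \ref{disc} gives
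$R=v_0(w)+\re(zc_1(w)+z^2c_2(w))+O(|z|^{2.9})$ with $c_1,c_2$ smooth. Now expand in $w$.
\end{proof}

\subsection{A Poincar\'e inequality}
Let $\Omega\subset\CC^n$ be a ball, $y\in\Omega$, and let $\phi$ be smooth and strictly psh near $\bar\Omega$. For $0<p\le\frac12$ put
\[
I_p=\inf\Big\{\int_\Omega|g|^pe^{-\phi}d\lambda:\ g\text{ holomorphic},\ g(y)=1\Big\}.
\]
By Montel's theorem and Fatou's lemma there is a minimizer $g$. Let $\nu=I_p^{-1}|g|^pe^{-\phi}d\lambda$.

\begin{lem}\label{poin}
Every real Lipschitz function $\chi$ satisfies $\Var_\nu\chi\le3\int|\dbar\chi|^2_{\dd\phi}\,d\nu$.
\end{lem}
\begin{proof}
Apply H\"ormander's estimate \cite{De} with the psh weight $\phi+(2-p)\log|g|$, whose complex Hessian is at least $\dd\phi$. It gives a solution of $\dbar v=g\,\dbar\chi$ with
\[
\int|v/g|^2d\nu\le\int|\dbar\chi|^2_{\dd\phi}\,d\nu .
\]
Put $S=\chi-v/g\in L^2(\nu)$. Then $gS$ is holomorphic. With $S_0=S-S(y)$, the functions $g(1+tS_0)$ are competitors, so $\int|1+tS_0|^pd\nu\ge1$ for all $t\in\CC$. For $\xi\in\CC$,
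\[
|1+\xi|^p=1+p\re\xi+\tfrac p2\big((\im\xi)^2-(1-p)(\re\xi)^2\big)+O(\min(|\xi|^2,|\xi|^3)).
\]
The first variation gives $\int S_0\,d\nu=0$. By dominated convergence, the second variation gives $(1-p)\Var_\nu(\re S)\le\Var_\nu(\im S)$. Since $\chi$ is real,
\[
(\Var_\nu\chi)^{1/2}\le\|\re(\chi-S)\|_{L^2(\nu)}+\sqrt2\,\|\im(\chi-S)\|_{L^2(\nu)}\le\sqrt3\,\|v/g\|_{L^2(\nu)}.\qedhere
\]
\end{proof}

Let $I$ be the infimum of $\int_\Omega e^{v-\phi}d\lambda$ over psh functions $v$ with $v(y)=0$. It is positive by the submean inequality. The next lemma is a form of Demailly's approximation argument.

\begin{lem}\label{OT}
$\limsup_{p\to0}I_p\le I$.
\end{lem}
\begin{proof}
Fix such a $v$ with finite integral, and $0<t<1$. The Ohsawa--Takegoshi theorem \cite{OT} gives a holomorphic $g$ with $g(y)=1$ and $\int_\Omega|g|^2e^{-2tv/p}d\lambda\le C_\Omega$. By H\"older's inequality,
\[
I_p\le C_\Omega^{p/2}\Big(\int_\Omega e^{(tv-\phi)/(1-p/2)}d\lambda\Big)^{1-p/2}.
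\]
Let $p\to0$ and then $t\to1$. The integrands are dominated by a multiple of $1+e^v$.
\end{proof}

\subsection{Peak functions}
\begin{prop}\label{peak}
Let $(X,\alpha)$ be compact K\"ahler with $\Ric\alpha\ge-\alpha$. Suppose that $B(y,2)$ lies in a coordinate ball $\Omega$ which is relatively compact in its chart. For $\eps,r\in(0,1]$ there is a continuous function $q$ on $X$ with
\[
0\le q\le\big(1-d(y,\cdot)/r\big)_+,\qquad q(y)\ge1-\eps,\qquad \dd q\ge-C\eps^{-1}r^{-2}\alpha .
\]
\end{prop}
\begin{proof}
Multiply $\alpha$ by $(R/r)^2$, with $R\ge1$ to be chosen. The Ricci bound persists, and now $B(y,2R)\subset\Omega$. Write $\alpha=\dd\Psi$ near $\bar\Omega$ with $\Psi(y)=0$. For a large dimensional constant $A$, define $\phi$ by $e^{-\phi}d\lambda=e^{-(A+1)\Psi}dV_\alpha$. Then $\dd\phi=(A+1)\alpha+\Ric\alpha\ge A\alpha$. By Lemma \ref{OT} we can choose $p$ with $I_p\le2I$. Let $g$ be the minimizer and put
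\[
\eta=p\log|g|-(A+1)\Psi .
\]
Thus $\eta(y)=0$, $\dd\eta\ge-(A+1)\alpha$ and $\nu=I_p^{-1}e^\eta dV_\alpha$. By Lemma \ref{poin},
\begin{equation}\label{P}
\Var_\nu\chi\le\frac3A\int|d\chi|_\alpha^2\,d\nu .
\end{equation}

We first show that $\nu$ is concentrated near one point. By (V), $X$ is covered by $m=m(n)$ families of unit balls such that the centers within each family are at least $4$ apart. Some family has mass at least $1/m$. If all its balls had mass less than $1/(3m)$, it would split into two subfamilies of mass at least $1/(3m)$ each. The distance to the union of one subfamily would then have variance at least $1/(9m^2)$. This contradicts \eqref{P} for $A>27m^2$. So $\nu(B(y',1))\ge1/(3m)$ for some $y'$.

Put $d'=d(y',\cdot)$. By \eqref{P} and Chebyshev's inequality, $\int d'd\nu\le C$. The inequality \eqref{P} also implies $\int e^{L(\chi-\int\chi d\nu)}d\nu\le3$ for $1$-Lipschitz $\chi$, where $L=(A/3)^{1/2}$ \cite[Proposition 4.1]{BL}. Fix $A$ so large that $L\ge C_V+1$. Then
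\begin{equation}\label{conc}
\int_\Omega e^{\eta+Ld'}dV_\alpha\le CI_p,\qquad \int_Xe^{-Ld'}dV_\alpha\le CV(y',1).
\end{equation}
The function $\eta/2+(A+1)\Psi$ is psh and vanishes at $y$. By the Cauchy--Schwarz inequality,
\[
\tfrac12I_p\le I\le\int_\Omega e^{\eta/2}dV_\alpha\le C\big(I_pV(y',1)\big)^{1/2}.
\]
Hence $I_p\le CV(y',1)$. For $d(x,y)\le R$, apply (M) to $e^\eta$ on $B(x,1)\subset\Omega$. With \eqref{conc} and (V) this gives
\[
e^{\eta(x)}\le Ce^{-Ld'(x)}\,\frac{V(y',1)}{V(x,1)}\le Ce^{-d'(x)}.
\]
Taking $x=y$ shows that $d(y,y')\le C$. Therefore $\eta\le C_0-1-d(y,\cdot)$ on $B(y,R)$, for a dimensional constant $C_0\ge1$. Take $R=C_0/\eps$, and let $q=\max(1+(\eta-C_0)/R,0)$ on $B(y,R)$. This function vanishes near the boundary of the ball. Extend it by zero and undo the scaling.
\end{proof}

\section{Higher regularity}\label{higher}

Here we reduce the expansion to a H\"older estimate. Constants in this section may depend on $u$, $f$, $\mu$ and $a$.

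\begin{prop}\label{phg}
Let $u$ be a solution near $0$. Suppose that $D^2u$ is bounded and is $\frac13$-H\"older in $w$, uniformly in $z$. Suppose also that $H=(u_{w_j\bar w_k})$ is uniformly positive. Then $u=\Phi(z,w,|z|^{2\beta})$ near $0$, with $\Phi$ smooth.
\end{prop}

\begin{proof}
We shall use \eqref{MA} also in the form
\begin{equation}\label{normal}
u_{z\bar z}=|z|^{2a}\,\frac{e^{f-\mu u}}{\det H}+H^{j\bar k}u_{z\bar w_k}u_{w_j\bar z}.
\end{equation}

\emph{Step 1: tangential smoothness.} Let $\mathcal H^s$ be the space of functions which are locally in $L^2_zH^s_w$. We prove that for all $s\ge0$,
\begin{equation}\label{ind}
u\in\mathcal H^{s+2},\qquad\nabla_zu\in\mathcal H^{s+1},\qquad u_{z\bar z}\in\mathcal H^s .
\end{equation}
This holds for $s=0$. Assuming it for $s$, we prove it for $s+\frac15$.

The cofactor matrix $A$ of the full complex Hessian of $u$ is bounded and divergence free. Moreover $A\ge c|z|^{2a}$ and $A^{z\bar z}=\det H\ge c$. For real $V$ of compact support put $E(V)=\int A^{j\bar k}V_jV_{\bar k}\,d\lambda$. Then, with $\|\cdot\|$ the $L^2$ norm,
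\begin{equation}\label{sub}
\|V\|^2_{L^2_zH^{1-a}_w}\le C\big(E(V)+\|V\|^2\big),\qquad \|\nabla_zV\|^2\le C\big(E(V)+\|\nabla_wV\|^2\big).
\end{equation}
The second inequality holds pointwise. For the first, take the Fourier transform in $w$ and use
\[
\tau^{2-2a}\int_\CC|V|^2\le C\int_\CC|z|^{2a}\big(|\nabla V|^2+\tau^2|V|^2\big).
\]
By scaling it suffices to check this for $\tau=1$. There it follows from $W^{1,1}\subset L^2$ and $|z|^{-a}\in L^2$ on the unit disc.

Multiply $u$ by a cutoff function, and let $u_l$ be the Littlewood--Paley piece of the product at $w$-frequency $2^l$. Thus $\|u_l\|\le C2^{-l(s+2)}$. We use the paralinearization theorem of Bony and Meyer \cite{Bo,Me}: if $\mathcal P$ is a polynomial with $\mathcal P(0)=0$ and $G\in H^s\cap C^{1/3}$, then
\[
\|\mathcal P(G)-T_{\mathcal P'(G)}G\|_{H^{s+1/3}}\le C(\|G\|_{C^{1/3}})\|G\|_{H^s},
\]
where $T$ denotes the paraproduct. Since $\mathcal P'(G)\in C^{1/3}$, it follows that
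\[
\|\mathcal P(G)_l-\mathcal P'(G)G_l\|_{L^2}\le C2^{-l(s+1/3)}\|G\|_{H^s}.
\]
Apply this for each $z$, with $\mathcal P=\det$ and $G$ the complex Hessian of the truncated $u$, and integrate in $z$. The right hand side of \eqref{MA} lies in $\mathcal H^{s+1}$. So on compact subsets of the open set where the cutoff equals $1$,
\[
A^{j\bar k}(u_l)_{j\bar k}=R_l,\qquad\|R_l\|\le C2^{-l(s+1/3)}.
\]

Let $\xi$ be a cutoff supported in that set, and let $V=\xi u_l$. We may integrate by parts across $D$, since all terms are bounded and $D$ has codimension two. This gives $E(V)\le C\|V\|\|R_l\|+C\|u_l\|^2$. Up to rapidly decaying errors, $V$ has $w$-frequency comparable to $2^l$. Hence, by \eqref{sub},
\[
\|V\|\le C2^{-l(1-a)}\big(E(V)^{1/2}+\|u_l\|\big),\qquad\|\nabla_wV\|\le C\big(2^l\|V\|+\|u_l\|\big).
\]
It follows that $E(V)^{1/2}\le C2^{-l(s+4/3-a)}$, and then that
\[
\|V\|+2^{-l}\|\nabla_zV\|\le C2^{-l(s+2+1/3-2a)}.
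\]
As $\frac13-2a>\frac15$, the first two assertions of \eqref{ind} hold for $s+\frac15$. The third follows from \eqref{normal} and the Moser estimates for bounded functions in $H^{s+1/5}$.

Elliptic regularity in $z$ now gives $u\in H^2_zH^s_w$ locally, for all $s$. Thus $u\in L_z^\infty H^s_w$ and $\nabla_zu\in L^p_zH^s_w$ for all $p<\infty$. By \eqref{normal}, $u_{z\bar z}\in L^p_zH^s_w$. Therefore $\del_w^mu$ and $\nabla_z\del_w^mu$ are locally bounded for every $m$.

\emph{Step 2: the expansion.} Let $\mathcal A$ be the algebra of polynomials in $z,\bar z,|z|^{2\beta}$ with coefficients smooth in $w$. Let $\mathcal O_s$ consist of the functions $R$ with $|\del_w^mR|+|z||\nabla_z\del_w^mR|=O(|z|^s)$ for all $m$. Step 1 gives $u\in\mathcal A+\mathcal O_1$.

Suppose that $u\in\mathcal A+\mathcal O_s$ with $s\ge1$. With $Z=z\del_z$, equation \eqref{normal} becomes
\[
Z\bar Zu=|z|^{2\beta}e^{f-\mu u}/\det H+H^{j\bar k}(Zu_{\bar w_k})(\bar Zu_{w_j}).
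\]
The factors $Zu_{\bar w_k}$ and $\bar Zu_{w_j}$ are $O(|z|)$. By Taylor's theorem the right hand side is an element of $\mathcal A$ plus an error $O(|z|^{s+1})$, with the same bound on all $w$-derivatives. Every monomial $z^p\bar z^q|z|^{2\beta m}$ which occurs in it has $(p+\beta m)(q+\beta m)\ne0$. This number is the eigenvalue of $Z\bar Z$ on the monomial. So after subtracting an element of $\mathcal A$ from $u$, we are left with a function $R$ such that $R_{z\bar z}=O(|z|^{s-1})$. Lemma \ref{disc} gives $u\in\mathcal A+\mathcal O_{s'}$ for every $s'<s+1$.

By induction and Borel's lemma, there is a smooth $\Phi$ such that $u-\Phi(z,w,|z|^{2\beta})$ vanishes to infinite order on $D$. Apply interior estimates in $z$ to \eqref{normal} and its $w$-derivatives on discs of radius $|z|/2$. They show that each derivative of $u$ grows at most like a power of $1/|z|$. By interpolation, all derivatives of the remainder vanish to infinite order. The remainder is therefore smooth, and we absorb it in $\Phi$.
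\end{proof}

\section{Uniform estimates along the Ricci continuity path}\label{RCM}

In this section and the next, $u$ is a solution near $0\in D$.

\subsection{The smoothed metrics}
We first move the problem to a torus. After a dilation, $u$ is defined near $\bar B_2$. For large $A$, the regularized maximum of $u$ and $A(|x|^2-1)$ equals $u$ on $B_{1/2}$ and equals $A(|x|^2-1)$ outside $B_{3/2}$. It defines a semipositive form
\[
\omega=A\omega_0+\dd\varphi\quad\text{on }X=\CC^n/(10\mathbb Z+10i\mathbb Z)^n,\qquad\omega_0=\dd|x|^2 .
\]
This form has bounded coefficients and is smooth off $D=\{z=0\}\subset X$.

Let $\varrho$ be a smooth function of $z$ on $X$, equal to $|z|^2$ for $|z|\le1$ and at least $1$ elsewhere. The complex Hessian of a regularized maximum dominates a convex combination of the two Hessians. Hence $\omega^n\ge e^{-A'}\varrho^a\omega_0^n$ for some $A'$. Let $\chi$ be a cutoff supported in $B_{1/2}$ and equal to $1$ on $B_{1/4}$, and put
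\[
F=a\log\varrho+\chi(f-\mu u)-(1-\chi)A' .
\]
Then $F$ is quasi-psh, and $\omega^n\ge e^F\omega_0^n$, with equality on $B_{1/4}$.

The parameters are chosen in the following order. First, $K$ is a large integer. Next, $\delta>0$ is small in terms of $n$ and $K$. We then assume
\begin{equation}\label{asmall}
2na(K+1)\log K\le\delta/2 .
\end{equation}
Finally $\Lambda=K^m$, where $m$ is as large as needed. \emph{Only $m$ depends on the solution.} We write $C_*$ for constants which may depend on everything except $m$. Put
\[
N=Km,\qquad\kappa_k=K^k\Lambda\quad(0\le k\le N),\qquad\tw=\omega+\Lambda^{-1/2}\omega_0 .
\]

\begin{lem}\label{path}
There are smooth K\"ahler forms $\alpha_k=\kappa_k\tw+\dd\psi_k$ on $X$ such that
\begin{equation}\label{vol}
\big|\log\big(\alpha_k^n/(\kappa_k\omega_0)^n\big)-\psi_k\big|\le\delta
\end{equation}
and the following hold.
\begin{itemize}
\item[(i)] $\Ric\alpha_k\ge-\alpha_k$ and $\alpha_k\ge n^{-1}\Lambda^{1/2}\omega_0$.
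\item[(ii)] $\psi_k\ge F-\delta$ and $\psi_k\ge-\delta m/2-C_*$. In particular $e^{\psi_k}\ge\Lambda^{-1/8}$.
\item[(iii)] $\psi_j\ge\psi_k-n\log(\kappa_j/\kappa_k)-2\delta$ for $j\ge k$.
\end{itemize}
\end{lem}
\begin{proof}
Let $\varphi'$ be a mollification of $\varphi$, and let $\tw'\ge\Lambda^{-1/2}\omega_0$ be the corresponding mollification of $\tw$. We arrange that $\kappa_N|\varphi-\varphi'|\le\delta$ and that $\tw'\ge\tw/2$ on $\{|z|\ge\kappa_N^{-n}\}$. By the Aubin--Yau theorem we can solve
\[
\alpha_k=\kappa_k\tw'+\dd\psi'_k>0,\qquad\alpha_k^n=e^{\psi_k'}(\kappa_k\omega_0)^n .
\]
Set $\psi_k=\psi_k'+\kappa_k(\varphi'-\varphi)$. This gives \eqref{vol}.

We have $\Ric\alpha_k=\kappa_k\tw'-\alpha_k\ge\Lambda^{1/2}\omega_0-\alpha_k$. Since $\omega_0$ is flat, the Chern--Lu inequality gives
$\Delta_{\alpha_k}\log\tr_{\alpha_k}\omega_0\ge n^{-1}\Lambda^{1/2}\tr_{\alpha_k}\omega_0-1$. This proves (i).

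The minimum of $\psi_k-F$ is attained off $D$. There $\alpha_k\ge\kappa_k\tw+\dd F\ge\kappa_k\omega$, which gives $\psi_k\ge F-\delta$. Next put $\tau=\kappa_k^{-n}$ and $F_\tau=a\log(\varrho+\tau^2)$, and consider a minimum point of $\psi_k'-F_\tau$. If $|z|\le\tau$ there, then $\alpha_k\ge\omega_0+\frac a{4\tau^2}\,i\,dz\wedge d\bar z$, so $\psi_k'\ge0$. Otherwise $\alpha_k\ge\kappa_k\omega/2$, so $\psi'_k\ge a\log\varrho-C_*$. In either case $\psi'_k-F_\tau\ge-C_*$ at that point, hence everywhere. Thus $\psi_k\ge-2na\log\kappa_N-C_*$, and (ii) follows from \eqref{asmall}.

For (iii), note that $\alpha_j\ge\alpha_k$ at a minimum point of $\psi_j'-\psi_k'$.
\end{proof}

Let $d_k$ and $B_k(x,r)$ denote the distance and the balls of $\alpha_k$. By (i), balls of bounded radius have Euclidean diameter $O(\Lambda^{-1/4})$. In particular Proposition \ref{peak} applies at every point.

\subsection{Barriers}
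We control $\psi_k$ from above by the following functions.

\begin{definition}
A continuous function $b$ on $X$ is a \emph{$k$-barrier} if
\begin{itemize}
\item[(a)] $b\ge F$ on $X$, and $b\ge\Lambda^{1/8}-k$ outside $B_{1/4}$;
\item[(b)] $\dd b\le\delta\kappa_k\tw$ as currents;
\item[(c)] $|b(x)-b(x')|\le\delta$ whenever $d_j(x,x')\le1$ for some $j$ with $k\le j\le N$.
\end{itemize}
\end{definition}

Condition (a) implies $\omega^n\le e^b\omega_0^n$ on all of $X$. Condition (c) implies
\begin{equation}\label{coarse}
|b(x)-b(x')|\le\delta\,(1+d_k(x,x')).
\end{equation}

\begin{lem}\label{upper}
If $b$ is a $k$-barrier, then $\psi_j\le b+C\delta$ for all $j\ge k$.
\end{lem}
\begin{proof}
For small $t>0$, the maximum of $\psi_j-b+t\log\varrho$ is attained off $D$. By (b), at that point $\alpha_j\le(1+2\delta)\kappa_j\tw$. So there
$e^{\psi_j-\delta}\le(1+2\delta)^n(e^b+C_*\Lambda^{-1/2})$.
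Since $e^{\psi_j}\ge\Lambda^{-1/8}$, we get $\psi_j\le b+C\delta$ at that point. Let $t\to0$.
\end{proof}

For a $k$-barrier $b$ define
\[
\hat b(x)=\sup_y\big(b(y)-2\delta d_k(x,y)\big),\qquad\hat F(x)=\sup_y\big(F(y)-2\delta d_k(x,y)\big),\qquad\Theta=(\hat b-\hat F)/\delta .
\]
Then $F\le\hat F\le\hat b$, and $b\le\hat b\le b+\delta$ by \eqref{coarse}. The function $\Theta$ is $4$-Lipschitz for $d_k$. We call $\{\Theta<10\}$ the \emph{contact set} of $b$. The next two lemmas show that the geometry is controlled on the contact set, and that the barrier can be lowered outside it. Fix $\eps_0=1/(200C_H)$ and put $r_K=K^{-1/2}\log K$.

\begin{lem}\label{contact}
Let $x$ lie in the contact set of a $k$-barrier $b$.
\begin{itemize}
\item[(i)] $|\psi_k-b(x)|\le K^{-3}$ on $B_k(x,3)$.
\item[(ii)] For $y\in B_k(x,1)$ and $K^{-1}\le r\le1$ there is a continuous $q$ on $X$ with
\[
0\le q\le(1-d_k(y,\cdot)/r)_+,\qquad q(y)\ge1-2\eps_0,\qquad\dd q\ge-Cr^{-2}\kappa_k\tw .
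\]
\item[(iii)] If $j>k$ and $d_j(x,x')\le1$, then $d_k(x,x')<r_K$.
\end{itemize}
\end{lem}
\begin{proof}
(i) There is a point $y$ with $F(y)-2\delta d_k(x,y)>b(x)-10\delta$. Since $F\le b$, \eqref{coarse} gives $d_k(x,y)<11$. On $B_k(x,30)$ the function $v=b(x)+31\delta-F$ is nonnegative, and $v(y)\le41\delta$. Also $\Delta_{\alpha_k}v\le C_*\Lambda^{-1/2}\le\delta$. By (H), the average of $v$ on $B_k(x,15)$ is at most $C\delta$.

By Lemmas \ref{path}(ii) and \ref{upper}, for a suitable $C$ the function $v'=b(x)+C\delta-\psi_k$ satisfies $0\le v'\le v+C'\delta$ on $B_k(x,15)$. Moreover $\Delta_{\alpha_k}v'=\tr_{\alpha_k}(\kappa_k\tw)-n\ge-n$. By (M) and (V) on balls of radius $s\le1$, we get $v'\le C(s^{-2n}\delta+s^2)$ on $B_k(x,3)$. Take $s^{2n+2}=\delta$, and recall that $\delta$ is small in terms of $K$.

(ii) Let $q_0$ be given by Proposition \ref{peak} with $\eps=\eps_0$, so that $\dd q_0\ge-L\alpha_k$ with $L=Cr^{-2}$. Then $\dd(q_0+L\psi_k)\ge-L\kappa_k\tw$. On $B_k(x,3)$ put
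\[
q=\max\big(q_0+L(\psi_k-b(x)-2K^{-3}),\,0\big).
\]
By (i), $q\le q_0$, so we may extend $q$ by zero. Also $q(y)\ge1-\eps_0-C/K$.

(iii) Suppose not. On a minimizing $\alpha_j$-geodesic from $x$ to $x'$ there is then a point $y$ with $d_k(x,y)=r_K$ and $d_j(x,y)\le1$. Let $q_1,q_2$ be the functions in (ii) with centers $x,y$ and radius $r_K/2$. Then $q_1+q_2\le1$. With $t=\kappa_j/\kappa_k\ge K$ and $\tau=Cr_K^{-2}/t$, we have
\[
\dd(q_l-\tau\psi_j)\ge-\tau\alpha_j,\qquad l=1,2 .
\]
By (i) and Lemmas \ref{path}(iii) and \ref{upper}, $-n\log t-1\le\psi_j-b(x)\le1$ on $B_k(x,3)$. On this ball put
\[
Q_l=\max\big(q_l-\tau(\psi_j-b(x)+n\log t+2),\,0\big)\le q_l,
\]
and extend by zero. Now $\tau\log t\le C/\log K$, uniformly for $t\ge K$. So for large $K$ we have $\Delta_{\alpha_j}Q_l\ge-\eps_0$ on $X$, and $Q_l\ge1-3\eps_0$ at its center. Both centers lie in $B_j(x,2)$. By (H), the average of each $1-Q_l$ on that ball is at most $7C_H\eps_0<\frac12$. This contradicts $Q_1+Q_2\le1$.
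\end{proof}

\begin{lem}\label{lower}
Let $b$ be a $k$-barrier, $k<N$. There is a $(k+1)$-barrier $b'\le b$ such that $b'\le b-\delta$ outside the contact set of $b$.
\end{lem}
\begin{proof}
The function $\Gamma=\hat F+2\delta(\Theta-3)_+$ is $10\delta$-Lipschitz for $d_k$. We approximate it on the compact set $E=\{\Theta\le9\}$. For $y\in E$, take $q_y$ from Lemma \ref{contact}(ii) with $r=1$, and put $p_y=\Gamma(y)+20\delta(1-q_y)$. Then
\[
p_y\ge\Gamma+10\delta\,d_k(y,\cdot)\ \text{ on }B_k(y,1),\qquad p_y(y)<\Gamma(y)+\delta/4 .
\]
Also $\dd p_y\le C\delta\kappa_k\tw\le\delta\kappa_{k+1}\tw$, since $K$ is large.

Cover $E$ by finitely many of the open sets $\{x\in B_k(y,1):p_y(x)<\Gamma(x)+\delta/4\}$, with centers $y_l$. Let $p(x)$ be the minimum of $p_{y_l}(x)$ over those $l$ with $d_k(x,y_l)<1$. Near $E$, the minimum is attained only when $d_k(x,y_l)<\frac1{40}$. So near $E$ the function $p$ is continuous, satisfies (b) for $k+1$, and
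\[
\Gamma\le p<\Gamma+\delta/4 .
\]
On $\{\frac52<\Theta<3\}$ we have $p<\hat b-\delta\Theta+\delta/4<b-\delta$. On $\{8<\Theta<9\}$ we have $p\ge\hat b+\delta(\Theta-6)>b$. The following definitions therefore agree on the overlaps:
\[
b''=p\ \text{ on }\{\Theta<3\},\qquad b''=\min(p,b-\delta)\ \text{ on }\{\tfrac52<\Theta<9\},\qquad b''=b-\delta\ \text{ on }\{\Theta>8\}.
\]

We check that $b''$ is a $(k+1)$-barrier. Condition (b) is local and is preserved by minima. For (a), note that $p\ge\hat F\ge b-9\delta$ on $E$, and that $b-\delta\ge\hat b-2\delta>\hat F$ on $\{\Theta>\frac52\}$. Thus $b''\ge\max(F,b-1)$.

For (c), let $d_j(x,x')\le1$ with $j>k$. If $\Theta>8$ at both points, use (c) for $b$. Otherwise we may assume $\Theta(x)\le8$. Lemma \ref{contact}(iii) then gives $d_k(x,x')<r_K<\frac1{100}$. So either both points lie in $\{\Theta<3\}$, or both lie in $\{\frac52<\Theta<9\}$. Since $|p(x)-p(x')|\le\delta/4+10\delta r_K<\delta$, condition (c) follows.

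Now take $b'=\min(b,b'')$.
\end{proof}

\begin{prop}\label{most}
For at least $(K-1)m$ values of $k<N$, the origin lies in the contact set of a $k$-barrier.
\end{prop}
\begin{proof}
Let $\chi_0\ge0$ be smooth, with $\chi_0(0)=0$ and $\chi_0=1$ outside $B_{1/4}$. Put $b_0=\max(\sup F,0)+\Lambda^{1/8}\chi_0$. Since $\kappa_0\tw\ge\Lambda^{1/2}\omega_0$, and by Lemma \ref{path}(i), this is a $0$-barrier. Lemma \ref{lower} produces barriers $b_0\ge b_1\ge\dots\ge b_N$. Whenever $0$ is outside the contact set of $b_k$, we have $b_{k+1}(0)\le b_k(0)-\delta$. But $b_0(0)\le C_*$, and $b_N(0)\ge-\delta m/2-C_*$ by Lemmas \ref{upper} and \ref{path}(ii). So for large $m$ this happens at most $m$ times.
\end{proof}

\section{An almost Euclidean scale}

\begin{prop}\label{flat}
For every $\eps>0$ there is $a_0(n,\eps)>0$ with the following property. Let $a<a_0$, and let $u$ be a solution near $0$. Then there are a linear isomorphism $T$ preserving $D$, a number $t>0$ and a pluriharmonic function $h$ such that $u'=t^{-1}u\circ T-h$ is a solution on $B_2$, with data $f',\mu'$, and
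\[
\|u'-|x|^2\|_{C^0(B_2)}+\|f'\|_{C^3(B_2)}+|\mu'|\le\eps .
\]
\end{prop}
\begin{proof}
We keep the setting of \S\ref{RCM}. We write $o(1)$ for quantities which, for large $m$, are bounded by a function of $n$ and $K$ tending to zero as $K\to\infty$. At the end we fix $K$ in terms of $n$ and $\eps$, and \eqref{asmall} then defines $a_0$.

\emph{Step 1: choice of $k$.} For a norm $P$ on the space of complex linear functions $\ell$ on $\CC^n$, put $\mathcal L(P)=-\frac1{2n}\log\operatorname{Vol}\{P\le1\}$. This is increasing in $P$, and $\mathcal L(tP)=\mathcal L(P)+\log t$. For the indices $k$ of Proposition \ref{most}, let
\[
S_k(\ell)=\sup_{B_k(0,1)}|\ell|,\qquad S_k'(\ell)=\sup_{B_k(0,r_K)}|\ell| .
\]
We have $S_k(\ell)\le|\ell|$, and $S_j\le S_k'$ for $j>k$ by Lemma \ref{contact}(iii). We claim that
\begin{equation}\label{extent}
S'_k(\ell)\ge C_*^{-1}\kappa_k^{-1/2}|\ell| .
\end{equation}
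Indeed, let $q$ be the function of Lemma \ref{contact}(ii) with center $0$ and radius $r_K$. Since $\omega$ is bounded, $\dd q\ge-C_*\kappa_k\omega_0$. So the average of $q$ over the Euclidean ball of radius $C_*^{-1}\kappa_k^{-1/2}$ about $0$ is at least $\frac12$. Hence $B_k(0,r_K)$ contains half the volume of that ball, which gives \eqref{extent}.

By telescoping, the sum of $\mathcal L(S_k)-\mathcal L(S'_k)$ over these indices is at most $\frac12(K+1)m\log K+C_*$. There are at least $(K-1)m$ of them, so one satisfies
\begin{equation}\label{pigeon}
\mathcal L(S_k)-\mathcal L(S_k')\le\tfrac12\log K+1 .
\end{equation}
Fix this $k$ and drop it from the notation.

\emph{Step 2: $\alpha$ is almost constant on some ball.} The norms $P_\rho(\ell)=\sup_{B(0,\rho)}|d\ell|_\alpha$ increase with $\rho$. By (G), $P_{1/2}\le CS$. Integration along geodesics gives $S'\le Cr_KP_{r_K}$. So \eqref{pigeon} yields
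\[
\mathcal L(P_{1/2})-\mathcal L(P_{r_K})\le\log\log K+C .
\]
There are at least $C^{-1}\log K$ dyadic radii between $r_K$ and $r_K^{1/2}$. For one of them, $\mathcal L(P_{2\rho})-\mathcal L(P_\rho)=o(1)$. Two nested symmetric convex bodies of nearly equal volume are nearly equal, by John's theorem and compactness. Hence $P_{2\rho}\le(1+o(1))P_\rho$.

The Bochner formula gives $\Delta_\alpha|d\ell|^2\ge-|d\ell|^2$. Applying (H) to $P_{2\rho}(\ell)^2-|d\ell|^2\ge0$, we obtain
\[
\avg_{B(0,\rho)}\big(P_{2\rho}(\ell)^2-|d\ell|_\alpha^2\big)\le o(1)P_{2\rho}(\ell)^2 .
\]
Use this on a finite net in the unit sphere of $P_{2\rho}$, with mesh tending slowly to zero as $K\to\infty$. We find a point $x_1\in B(0,\rho)$ at which $|d\ell|_\alpha\ge(1-o(1))P_{2\rho}(\ell)$ for all $\ell$. Let $\bar\alpha$ be the constant coefficient form equal to $\alpha$ at $x_1$. Then $\alpha\ge(1-o(1))\bar\alpha$ on $B(0,2\rho)$. By \eqref{vol} and Lemma \ref{contact}(i), $\alpha^n=(1+o(1))\bar\alpha^n$ there. Consequently
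\[
\alpha=(1+o(1))\bar\alpha\quad\text{on }B(0,2\rho),
\]
and this ball contains the $\bar\alpha$-ball of radius $\rho$ about $0$.

\emph{Step 3: return to $u$.} By \eqref{extent}, $\bar\alpha\le C_*\kappa\omega_0$. Together with $e^{\psi}\ge\Lambda^{-1/8}$ this gives $\bar\alpha\ge C_*^{-1}\kappa\Lambda^{-1/8}\omega_0$. Therefore $\kappa\Lambda^{-1/2}\omega_0\le o(1)\bar\alpha$, and
\[
\dd(\kappa u+\psi)=\alpha-\kappa\Lambda^{-1/2}\omega_0=(1+o(1))\bar\alpha .
\]
Choose $T$ preserving $D$ with $T^*\bar\alpha=(\rho/5)^2\omega_0$, and put $t=\rho^2/(25\kappa)$. On $B_5$, the function $t^{-1}(u+\psi/\kappa)\circ T-|x|^2$ has complex Hessian $o(1)$ in $L^\infty$. By the $\del\dbar$-lemma with estimates, it is within $o(1)$ of a pluriharmonic function on $B_3$. The oscillation of $\psi\circ T/(t\kappa)$ is at most $C\rho^{-2}K^{-3}=o(1)$. So for some pluriharmonic $h$,
\[
u'=t^{-1}u\circ T-h=|x|^2+o(1)\quad\text{on }B_3 .
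\]

This function solves \eqref{MA} with $\mu'=t\mu$ and $f'=f\circ T-\mu th+\text{const}$. As $m\to\infty$ we have $T\to0$ and $t\to0$. So the oscillation on $B_3$ of the harmonic function $th=u\circ T-tu'$ tends to zero. It follows that $\|f'-f'(0)\|_{C^3(B_2)}+|\mu'|=o(1)$. Finally, integrate the equation for $u'$ against a fixed cutoff function. The Monge--Amp\`ere operator is weakly continuous under uniform convergence, and $a=o(1)$. Hence $f'(0)=o(1)$.
\end{proof}

\section{H\"older estimates for second derivatives}

Call a solution $u$ on $\bB_1$ \emph{$\eps$-flat} if
\[
u(0)=f(0)=0,\qquad|u-U|\le\eps,\qquad\|f\|_{C^3}+|\mu|\le\eps^{3/2}.
\]
The estimates in the next three lemmas are uniform for $a\in(0,\frac1{20}]$.

\begin{lem}\label{approx}
Let $u$ be $\eps$-flat and $v=(u-U)/\eps$. Let $\tilde v$ solve $\Delta_U\tilde v=0$ in $\bB_{3/4}$, with $\tilde v=v$ on the boundary. Given $\eta>0$, if $\eps\le\eps(n,\eta)$ then $|v-\tilde v|\le4\eta$ on $\bB_{1/4}$.
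\end{lem}
\begin{proof}
Fix $\tau>0$. For small $\eps$, Lemma \ref{savin} in flat coordinates bounds $v$ in $C^2$ on $\bB_{3/4}\cap\{|z|\ge\tau\}$. The equation then gives $|\Delta_Uv|\le C(\tau)\eps^{1/2}$ there. Since $|v-\tilde v|\le2$, the maximum principle on this set yields
\begin{equation}\label{away}
|v-\tilde v|\le2\,\frac{\log(2/|z|)}{\log(2/\tau)}+C(\tau)\eps^{1/2}.
\end{equation}

Let $G$ be a Euclidean harmonic function of $(\zeta,w)$ on $\bB_{1/2}$, with smooth boundary values in $[0,2]$ which depend only on $|\zeta|$. We take these to be $2$ for $|\zeta|\le\tau_0$ and $0$ for $|\zeta|\ge2\tau_0$, with $\tau_0$ so small that $G\le\eta$ on $\bB_{1/4}$. As $G$ is independent of $\arg z$, we have $\Delta_UG=0$ and $|\dd G|_{\dd U}\le C(\eta)$. Taking $\tau$ and then $\eps$ small in \eqref{away}, we get
\[
|v-\tilde v|\le\eta+G\quad\text{on }\del\bB_{1/2}.
\]
In the two comparisons below we add a small positive multiple of $\log|z|$ to move the maximum off $D$, and then let that multiple tend to zero.

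The arithmetic--geometric mean inequality gives $\Delta_Uv\ge-C\eps^{1/2}$. Hence $v\le\tilde v+\eta+G+C\eps^{1/2}$ on $\bB_{1/2}$.

For the lower bound put
\[
V=\tilde v-G-\eta+\eta(U-1),\qquad\underline u=U+\eps V+\eps^{3/2}(|z|^2-1).
\]
Then $\underline u\le u$ on $\del\bB_{1/2}$ and $\Delta_UV=n\eta$. By Lemma \ref{harm}, $V_{w_j\bar w_k}$ and $V_{z\bar w_k}$ are bounded by $C(\eta)$. So the tangential block of $(\underline u_{j\bar k})$ has determinant $1+\eps\Delta_wV+O(\eps^2)$. Its Schur complement is at least
\[
|z|^{2a}\big(1+\eps(n\eta-\Delta_wV)\big)+\eps^{3/2}-C(\eta)\eps^2 .
\]
For small $\eps$ it follows that off $D$ the function $\underline u$ is strictly psh, with
\[
\det(\underline u_{j\bar k})\ge|z|^{2a}\big(1+n\eta\eps-C(\eta)\eps^2\big)>\det(u_{j\bar k}).
\]
Thus $\underline u\le u$ on $\bB_{1/2}$, which gives $v\ge\tilde v-3\eta-\eps^{1/2}$ on $\bB_{1/4}$.
\end{proof}

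Let $\mathcal G$ be the group of linear maps $(z,w)\mapsto(\tau z,Qw+\sigma z)$ with $\tau>0$ and $\tau^{2\beta}|\det Q|^2=1$. These maps preserve $|z|^{2a}d\lambda$. Put $S_\vartheta(z,w)=(\vartheta^{1/\beta}z,\vartheta w)$.

\begin{lem}\label{improve}
There are dimensional constants $\vartheta,\eps_1\in(0,1)$ such that the following holds. If $u$ is $\eps$-flat with $\eps\le\eps_1$, then there are $T\in\mathcal G$ with $|T-\mathrm{Id}|\le C\eps$ and a pluriharmonic quadratic polynomial $h$ such that $\vartheta^{-2}(u-h)\circ T^{-1}\circ S_\vartheta$ is $\vartheta^{1/2}\eps$-flat.
\end{lem}
\begin{proof}
Apply Lemma \ref{harm} to $\tilde v$, obtaining $\tilde h$, $b$ and $\sigma$. Since $v(0)=0$, we have $|\tilde h(0)|\le4\eta$. Put $h=\eps(\tilde h-\tilde h(0))$. Choose $T(z,w)=(\tau z,Qw+\eps\sigma z)$ in $\mathcal G$, with $Q$ positive Hermitian and $|Qw|^2=|w|^2+\eps b(w)$. Then $\tau^{2\beta}=1-\eps\tr b+O(\eps^2)$.

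On $\bB_{2\vartheta}$ we have $|x|\le C\vartheta^{1/\beta}$, and $2.9/\beta>11/4$. So Lemmas \ref{harm} and \ref{approx} give
\[
|u-h-U\circ T|\le C\eps(\vartheta^{11/4}+\eta+\eps)\quad\text{on }\bB_{2\vartheta}\supset T^{-1}\bB_\vartheta .
\]
This is at most $\eps\vartheta^{5/2}$ if we choose $\vartheta$, $\eta$ and $\eps_1$ small, in that order. The rescaled function solves \eqref{MA} with data $(f-\mu h)\circ T^{-1}\circ S_\vartheta$ and $\vartheta^2\mu$. The first of these vanishes at $0$. So their total size is at most $C\vartheta^{1/\beta}\eps^{3/2}\le(\vartheta^{1/2}\eps)^{3/2}$.
\end{proof}

\begin{lem}\label{point}
If $\eps_1$ is small and $u$ is $\eps_1$-flat, then $|u-h-U\circ T|\le C|x|^{5/2}$ on $B_{1/2}$, for some pluriharmonic quadratic polynomial $h$ and some $T\in\mathcal G$ with $|T-\mathrm{Id}|\le C\eps_1$.
\end{lem}
\begin{proof}
Iterate Lemma \ref{improve}, obtaining maps $T_l$ with $|T_l-\mathrm{Id}|\le C\vartheta^{l/2}\eps_1$. Put $\Psi_0=\mathrm{Id}$ and $\Psi_{l+1}=S_\vartheta^lT_lS_\vartheta^{-l}\Psi_l$. The conjugation multiplies the entry $\sigma$ by $\vartheta^{l(1-1/\beta)}\le1$ and leaves $\tau$ and $Q$ unchanged. So $\Psi_l$ converges to some $T\in\mathcal G$, with $|\Psi_l-T|\le C\vartheta^{l/2}\eps_1$.

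The iteration also gives pluriharmonic quadratic polynomials $h_l$ with $|u-h_l-U\circ\Psi_l|\le\vartheta^{5l/2}$ on $\Psi_l^{-1}\bB_{\vartheta^l}\supset B_{\vartheta^l/2}$. On the latter ball we may replace $\Psi_l$ by $T$, with error $C\vartheta^{5l/2}$. Comparing consecutive $h_l$ shows that they converge, and the estimate follows.
\end{proof}

\begin{prop}\label{holder}
There is $\eps_2(n)>0$ such that the following holds. Let $u$ be a solution on $B_2$ with
$a+\|u-|x|^2\|_{C^0}+\|f\|_{C^3}+|\mu|\le\eps_2$. Then near $0$ the hypotheses of Proposition \ref{phg} hold, and $\dd u$ satisfies \eqref{edge} with $\gamma=\frac13$.
\end{prop}
\begin{proof}
Let $|w_0|\le\eps_2$. Translate $(0,w_0)$ to the origin, subtract a constant from $u$, and multiply $z$ by a factor $1+O(\eps_2)$ to arrange $f(0)=0$. For small $\eps_2$ the result is $\eps_1$-flat. By Lemma \ref{point},
\[
|u-P_{w_0}|\le C|x-(0,w_0)|^{5/2},
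\]
where $P_{w_0}$ is a quadratic polynomial plus a multiple of $|z|^{2\beta}$. The form $\dd P_{w_0}$ is the model in \eqref{edge}, with constant coefficients $c(w_0),H(w_0),\sigma(w_0)$ close to $1,\mathrm{Id},0$. Moreover $c(w_0)\det H(w_0)=e^{f-\mu u}(0,w_0)$.

Let $x_0=(z_0,w_0)$ with $d=|z_0|>0$ small. The functions $(\sqrt c\,z^\beta/\beta,\,H^{1/2}(w+\sigma z))$ are flat coordinates for $\dd P_{w_0}$ near $x_0$. In them, the ball of radius $R=d^\beta/C$ about $x_0$ lies within Euclidean distance $d/4$ of $x_0$. Rescale this ball to unit size, divide $u$ by $R^2$, and subtract the pluriharmonic part of $P_{w_0}$. The rescaled $u$ is within $Cd^{5/2-2\beta}=Cd^{1/2-2a}$ of the Euclidean potential, and its data $f,\mu$ are $O(d)$. Lemma \ref{savin} then gives, at $x_0$,
\begin{equation}\label{whitney}
|\dd(u-P_{w_0})|_{\dd P_{w_0}}+|D^2(u-P_{w_0})|\le Cd^{1/2-2a},\qquad|\del_wD^2u|\le Cd^{-1/2-3a}.
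\end{equation}
Here $D^2$ refers to the coordinates $(z,w)$, and we used that $D^2P_{w_0}$ does not depend on $w$. In particular $D^2u$ is bounded and the tangential Hessian is uniformly positive.

We compare $D^2u$ at $(z_0,w_0)$ and $(z_0,w_1)$, where $s=|w_0-w_1|$. If $s\le d$, the second bound in \eqref{whitney} shows that the difference is at most $Cs^{1/2-3a}$. If $s>d$, note that $|P_{w_0}-P_{w_1}|\le Cs^{5/2}$ on the ball of radius $2s$ about $(0,w_0)$. The span of $|z|^{2\beta}$ and the quadratic polynomials is a finite dimensional, dilation invariant space of $C^2$ functions. So $|D^2(P_{w_0}-P_{w_1})|\le C(a)s^{1/2}$ on this ball, and we apply the first bound in \eqref{whitney} at both points. Since $\frac12-3a>\frac13$, the H\"older condition follows.

Proposition \ref{phg} now applies. By \eqref{whitney}, $H$ and $\sigma$ are determined by the restrictions of $u_{w_j\bar w_k}$ and $u_{z\bar w_k}$ to $D$. Hence $H$, $\sigma$ and $c$ are smooth, and \eqref{whitney} gives \eqref{edge}.
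\end{proof}

\section{Existence of K\"ahler--Einstein edge metrics}

\begin{proof}[Proof of Theorem \ref{T1}]
Put $\beta_n=1+\min\{\frac1{20},\frac12\eps_2,a_0(n,\frac12\eps_2)\}$. At any point of $D$, Proposition \ref{flat} gives a rescaling $u'$ to which Propositions \ref{holder} and \ref{phg} apply. Their conclusions pass to $u=t(u'+h)\circ T^{-1}$, because $T$ is linear and preserves $D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $s$ be a section of $L_D$ defining $D$. By the Poincar\'e--Lelong formula, \eqref{KE} is equivalent to
\begin{equation}\label{global}
(\omega_0+\dd\varphi)^n=|s|^{2\beta-2}e^{f-\mu\varphi}\omega_0^n
\end{equation}
for a smooth function $f$, normalized so that $\int_M|s|^{2\beta-2}e^f\omega_0^n=V:=\int_M\omega_0^n$.

\emph{Regularity.} We use the Laplacian estimate of Yau and P\u aun \cite{Ya,Pa}, in the form given in the appendix of \cite{BBEGZ}. It states that a bounded $\omega_0$-psh solution of $(\omega_0+\dd\varphi)^n=e^{\psi^+-\psi^-}\omega_0^n$, with $\psi^\pm$ quasi-psh and $\psi^-$ bounded, has bounded Laplacian. Take
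\[
\psi^+=a\log|s|^2+f+\max(-\mu,0)\varphi,\qquad\psi^-=\max(\mu,0)\varphi .
\]
So the local potentials of every bounded solution of \eqref{global} satisfy the hypotheses of Theorem \ref{T1}. The expansion is the Taylor series of $\Phi$ in $z$, $\bar z$ and $|z|^{2\beta}$, less that of a local potential of $\omega_0$.

\emph{Existence.} For $\mu\le0$, equation \eqref{global} has a bounded solution, and the metric is unique \cite{Ya,Ko,EGZ}. For $\mu>0$, the twisted K-energy is the functional
\[
\varphi\mapsto\frac1V\int_M\log\frac{\omega_\varphi^n}{|s|^{2\beta-2}e^f\omega_0^n}\;\omega_\varphi^n-\mu(I-J)(\varphi)
\]
on potentials of finite energy. Here $\omega_\varphi=\omega_0+\dd\varphi$, and $I,J$ are Aubin's functionals. Properness means that it tends to $+\infty$ as $J\to\infty$. In that case it has a minimizer, and a minimizer solves \eqref{global} after adding a constant. This is the variational argument of \cite{Be,BBEGZ}, which uses only that the reference measure has an $L^p$ density for some $p>1$. Potentials of finite energy have zero Lelong numbers, so the right hand side of \eqref{global} is in $L^2$. The solution is then bounded by \cite{Ko}.
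\end{proof}

Corollary \ref{C1} is the case $\mu=0$, $\beta=1+\frac1m$, together with Bertini's theorem.

\begin{remark}\label{two}
The map $(z,w)\mapsto(zw-2w^3,\,z-3w^2)$ has Jacobian $-z$. So
\[
u=|zw-2w^3|^2+|z-3w^2|^2
\]
solves \eqref{MA} with $\beta=2$ and $f=\mu=0$. Its restriction to $D$ is $4|w|^6+9|w|^4$, whose Hessian vanishes at the origin. Thus \eqref{edge} fails there. For a compact example, project a smooth cubic surface to $\mathbb P^2$ from a general point and pull back the Fubini--Study metric. The ramification curve is smooth, but the metric induced on it degenerates over the six cusps of the branch curve. Taking products gives examples in every dimension $n\ge2$.
\end{remark}

\end{document}
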